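\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}

\title{A Risch theorem for exceptional integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the functions obtained by repeatedly solving algebraic equations and substituting into finitely many given abelian integrals or their inverses. We give a procedure which decides whether such a function has a primitive of the same kind. Pila and Tsimerman did this for algebraic integrands. We also decide integrability in terms of elliptic integrals, and in terms of arbitrary abelian integrals. The procedures apply as well to all Liouvillian integrands, with no restriction on algebraic extensions, and to their extensions by abelian functions.
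\end{abstract}

\maketitle

\leftline{\bf Contents}

\medskip

1. Introduction and main results

2. Liouville's theorem in a differential field

3. Closed forms and trace-images

4. Towers and first order equations

5. Bounding poles

6. Degenerate places

7. Decision procedures

8. Linear differential equations and abelian functions

\ \ \, References

\section{Introduction and main results}

Fix some algebraic functions. Starting from $x$, build new functions by solving algebraic equations and by substituting into the primitives of the given functions, or into the inverses of these primitives. Can one decide whether a function built in this way has a primitive of the same kind? If the only function given is $1/x$, this is the problem of elementary integrability, solved by Risch \cite{RISCH} (see also Bronstein \cite{BRONSTEIN}). Pila and Tsimerman \cite{PT} introduced the general notion, under the name of exceptional integrability, and answered the question for algebraic integrands. We answer it for all integrands.

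Throughout, $C$ is an algebraically closed field of characteristic zero. A \emph{pair} $(X,\omega)$ is a smooth projective curve over $C$ with a non-zero meromorphic differential. For a field $K\supset C$ put $\Omega_K=\Omega_{K/C}$. A point $\xi\in X(K)$ gives a closed form $\xi^*\omega\in\Omega_K$, taken to be $0$ if $\xi$ is constant, that is, in $X(C)$. We write $\eta(D)$ for the value of a form $\eta$ on a derivation $D$. Thus $Dz=\xi^*\omega(D)$ expresses that $z=\int^\xi\omega$.

\begin{definition*}
Let $(K,D)$ be a differential field with constants $C$, and $B=\big((X_1,\omega_1),\ldots,(X_n,\omega_n)\big)$ a sequence of pairs. An element $z$ of a differential extension $L$, with constants $\tilde C$, is \emph{$B$-strictly elementary over $K$} if there are $\xi_i\in X_i(L)$ and $z_i\in L$ such that:
\begin{enumerate}
\item $Dz_i=\xi_i^*\omega_i(D)$ for each $i$;
\item for each $i$, one of $\xi_i, z_i$ is algebraic over $K\tilde C(\xi_1,z_1,\ldots,\xi_{i-1},z_{i-1})$;
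\item $z$ is algebraic over $K\tilde C(\xi_1,z_1,\ldots,\xi_n,z_n)$.
\end{enumerate}
It is \emph{$S$-elementary}, for a set $S$ of pairs, if this holds for some sequence from $S$. An element of $K$ is \emph{$B$-strictly integrable}, or \emph{$S$-integrable}, over $K$ if it has a primitive with the corresponding property.
\end{definition*}

For $K=\C(x)$ we recover the $S$-elementary functions of \cite{PT}. We begin with the shape of the primitive.

\begin{thm}\label{liouville}
Let $K$ be any differential field with constants $C$. An element $f\in K$ is $B$-strictly integrable over $K$ if and only if there are $c_i\in C$, $\xi_i\in X_i(\ol K)$ and $\gamma\in\ol K$ with
\begin{equation}\label{shape}
f=D\gamma+\sum_{i=1}^n c_i\,\xi_i^*\omega_i(D).
\end{equation}
\end{thm}

For $K$ algebraic over $\C(x)$ this is \cite[Theorem 1.1]{PT}. For logarithms it is Liouville's theorem, and for elliptic integrals there is a version due to Hebisch \cite{HEBISCH} (see also \cite{KS}). The proof is a short variation on the method of Ax \cite{AX} and Rosenlicht \cite{ROSENLICHT}. The main work lies in deciding whether \eqref{shape} can be solved. As in Risch's theorem, the integrand is given as an element of an explicitly presented differential field with known constants.

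\begin{definition*}
A \emph{tower} is a differential field $K$ with constants $C$, together with a chain $K_0\subset\cdots\subset K_n=K$ of the following kind. The field $K_0$ is finite over $C(x)$, where $Dx=1$. For $i\ge1$ there are a pair $(X_i,\omega_i)$ and a point $\xi_i\in X_i(K_i)$, transcendental over $K_{i-1}$, such that $K_i$ is finite over $K_{i-1}(\xi_i)$ and
$$a_i:=\xi_i^*\omega_i(D)\in K_{i-1}.$$
The tower is \emph{closed} if each $a_i$ is $\theta_i(D)$ for a closed form $\theta_i\in\Omega_{K_{i-1}}$. It is \emph{classical} if each $\omega_i$ is an invariant form on $\GG_{\rm a}$, on $\GG_{\rm m}$ or on an elliptic curve.
\end{definition*}

Every $S$-elementary function lies in a closed tower consisting of $S$-elementary functions. Indeed, adjoining $\int^\xi\omega$ is a step with the pair $(\PP^1,dt)$ and $\theta=\xi^*\omega$, while solving $\int^\xi\omega=z$ for $\xi$ is a step with the pair $(X,\omega)$ and $\theta=dz$.

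In all algorithmic statements, $C$ is the algebraic closure of an explicitly given field of finite type. The following is our main result.

\begin{thm}\label{main}
There is an algorithm which, given a closed tower $K$, elements $f_1,\ldots,f_m\in K$ and a finite set $S$ of pairs, computes the space of $(c_1,\ldots,c_m)\in C^m$ for which $\sum c_jf_j$ is $S$-integrable over $K$, and an expression \eqref{shape} for each member of a basis. In particular, it is decidable whether an $S$-elementary function has an $S$-elementary primitive.
\end{thm}

The case $K=K_0$, $m=1$ is \cite[Theorem 1.3]{PT}. Prompted by a question of Hardy, Pila and Tsimerman also decide whether the integral of an algebraic function reduces to elliptic integrals \cite[Theorem 1.4]{PT}. This too holds for transcendental integrands.

\begin{thm}\label{elliptic}
Theorem \ref{main} remains true when $S$ is the set of all pairs of genus one over $C$, and when $S$ is the set of all pairs over $C$.
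\end{thm}

Functions such as $\int e^{x^2}dx$ are naturally presented in classical towers, which contain all Liouvillian functions. We can treat these towers, and we can also allow Bessel, hypergeometric and abelian functions.

\begin{thm}\label{classical}
Theorems \ref{main} and \ref{elliptic} remain true for classical towers. More generally, they hold for any $K$ with constants $C$ which is obtained from a Picard--Vessiot extension of $C(x)$ by finitely many adjunctions of algebraic elements, primitives, exponentials of primitives and abelian functions (as specified in \S\ref{further}).
\end{thm}

As far as we know, Theorem \ref{classical} is new even for elementary integrability of Liouvillian functions. Decision procedures are known for transcendental Liouvillian towers and some generalizations of them \cite{SSC,RAAB,CDG}. Singer \cite{SINGER} solves linear differential equations in elementary extensions of $C(x)$ and in algebraic extensions of transcendental Liouvillian ones. For integrands involving $\wp$, Chen, Kauers, Li, Li and Masser \cite{CKL} give reduction algorithms in a single Weierstrass-like extension. Jaoui and Kirby \cite{JK} decide certain integrals involving inverses of elementary functions. Blake \cite{BLAKE} develops the Risch--Norman method for towers containing a radical, with elliptic terms allowed in the primitive; that method may stop without a verdict.

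The proofs rest on two ideas. First, the closed forms $\eta$ with $\eta(D)=f$ satisfy a triangular linear differential system. So all the logarithmic and abelian terms of a primitive can be found at once, provided that first order linear equations can be solved in $K$. Second, one must bound the poles of the solutions of such equations. When the inverse of a general abelian integral has been adjoined, there are places with a local parameter $s$ satisfying $Ds=0$, and at these no local argument can give a bound. We obtain one by differentiating the equation in directions transverse to $D$, which reduces it to an equation on a product of two curves.

Theorem \ref{liouville} is proved in \S2. In \S3 we recognize the closed forms that arise from $S$, by reducing to curves, where the methods of \cite[\S7]{PT} apply. In \S4 we reduce to first order equations. Their poles are bounded in \S5 and \S6, and the algorithm is assembled in \S7. The proof of Theorem \ref{classical} is completed in \S8.

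\section{Liouville's theorem in a differential field}

The Lie derivative $L_D$ acts on $\Omega_K$ by $L_D(a\,db)=Da\,db+a\,dDb$. If $\eta$ is closed then
\begin{equation}\label{cartan}
L_D\eta=d\big(\eta(D)\big).
\end{equation}
If $k\subset K$ is a differential subfield, $L_D$ preserves $K\Omega_k$ and so acts on $\Omega_{K/k}$.

\begin{lemma}\label{descent}
If $k$ is algebraically closed in $K$, every closed form in $K\Omega_k$ lies in $\Omega_k$.
\end{lemma}

\begin{proof}
Write the form as $\eta=\sum b_j\,du_j$ with $u_j\in k$ algebraically independent over $C$. Contracting $d\eta=0$ with any $k$-derivation $E$ of $K$ gives $Eb_j=0$. So each $b_j$ is algebraic over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Clearly \eqref{shape} implies integrability. Conversely, let $Dz=f$ with $z,\xi_i,z_i,L$ as in the definition. We may take $L$ algebraically closed. Suppose first that $\tilde C=C$. Put $k=\ol K$ and replace $L$ by the differential field $k(\xi_1,z_1,\ldots,\xi_n,z_n,z)$.

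By condition (2) and induction on $i$, the forms $\sigma_i=dz_i-\xi_i^*\omega_i$ span $\Omega_{L/k}$. By \eqref{cartan}, $L_D$ kills the $\sigma_i$ and $dz$ in $\Omega_{L/k}$. Hence the coordinates of $dz$ in a basis chosen among the $\sigma_i$ are constants, and $dz=\sum c_i\sigma_i$ in $\Omega_{L/k}$ with $c_i\in C$. Put $\gamma=z-\sum c_iz_i$ and
\begin{equation}\label{eta}
\eta=d\gamma+\sum c_i\,\xi_i^*\omega_i\in\Omega_L.
\end{equation}
This form is closed, satisfies $\eta(D)=f$, and vanishes in $\Omega_{L/k}$. By Lemma \ref{descent} it lies in $\Omega_k$. Choose a finitely generated $k$-algebra $R\subset L$ containing $\gamma$, such that each non-constant $\xi_i$ is an $R$-point of the complement of the poles of $\omega_i$, and \eqref{eta} holds in $\Omega_{R/C}$. A $k$-homomorphism $R\to k$ fixes $\eta$ and replaces $\gamma$ and the $\xi_i$ by points over $k$. Evaluating on $D$ gives \eqref{shape}.

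In general we obtain \eqref{shape} over the algebraic closure of $K\tilde C$, with $c_i\in\tilde C$. The fields $K$ and $\tilde C$ are linearly disjoint over $C$. So the identity holds in a finite \'etale algebra over $(K\otimes_CR_0)[1/h]$, for some finitely generated $C$-algebra $R_0\subset\tilde C$ and some $h\ne0$, and $D$ acts on this algebra. Specialize by a homomorphism $R_0\to C$ which does not kill $h$. This commutes with $D$ and gives \eqref{shape} in a finite extension of $K$.
\end{proof}

\begin{definition*}
A form $\eta\in\Omega_K$ is an \emph{$S$-form} if $\eta=d\gamma+\sum c_i\,\xi_i^*\omega_i$ for some $\gamma\in\ol K$, $c_i\in C$, $(X_i,\omega_i)\in S$ and $\xi_i\in X_i(\ol K)$.
\end{definition*}

This notion does not involve $D$. Averaging over conjugates, we get:

\begin{cor}\label{sforms}
An element $f\in K$ is $S$-integrable over $K$ if and only if $f=\eta(D)$ for an $S$-form $\eta\in\Omega_K$. \qed
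\end{cor}

\section{Closed forms and trace-images}

From now on fields are finitely generated over their constants unless they are visibly algebraic closures or completions.

\subsection{Algorithms from algebraic geometry}

We freely use elimination theory and the usual algorithms for function fields, such as normalization, local expansions and Riemann--Roch spaces. Our fields are countable, so an object which is known to exist, and which can be verified, can be found by enumeration. We also use the following.

\begin{itemize}
\item[(A1)] The relations among given points of an abelian variety over $C$ can be computed \cite[Lemma 7.1]{PT}. Hence so can the principal divisors supported on a given finite subset of a curve.
\item[(A2)] Given two curves, one can compute correspondences which generate the group of homomorphisms between their Jacobians (\cite[Theorem 8.15]{PTV}, as used in \cite[\S7.3]{PT}).
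\item[(A3)] The rational solutions of a linear differential system over $C(x)$ can be computed \cite[\S4.1]{PS}. By restriction of scalars, the same holds over a function field of one variable with any non-zero derivation over $C$. Unknown constants on the right hand side are treated as unknowns with derivative zero.
\end{itemize}

\subsection{Reduction to a curve}

Put $N_S(K)=dK$ if all the differentials in $S$ have zero residues, and $N_S(K)=dK+C\,d\log K^*$ otherwise. Here $C\,d\log K^*$ is the $C$-span of the forms $du/u$. For a divisor $T=\sum n_PP$ on $X$, defined over $K$, put $T^*\omega=\sum n_PP^*\omega\in\Omega_K$. When $K$ is the function field of a curve, $T$ is a correspondence and these forms span the trace-images of \cite{PT}. The first assertion below is from \cite[\S7.3]{PT}, and the second is Abel's theorem.

\begin{lemma}\label{abel}
Every element of $N_S(K)$ is an $S$-form. If $(X,\omega)\in S$ and $T$ is principal, then $T^*\omega\in N_S(K)$.
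\end{lemma}

\begin{proof}
Suppose $\omega$ has residue $\lambda\ne0$ at $p$. Choose a non-constant $h\in C(X)$ which is $0$ at $p$ and $\infty$ at the other poles of $\omega$. The trace of $\omega$ along $h$ is $\lambda\,dt/t$ plus an exact form. So $\sum_{h(\xi)=u}\xi^*\omega-\lambda\,du/u$ is exact for $u\in K^*$.

Now let $T$ be the divisor of $h\in K(X)$, and let $d_K$ denote differentiation over $C(X)$. The residue theorem gives $T^*\omega=\sum_p\Res_p(\omega\,d_Kh/h)$, summed over the poles of $\omega$. In a local parameter $t\in C(X)$ at $p$, write $h=h_0t^\nu\exp(\sum_{j>0}h_jt^j)$. Then $d_Kh/h=dh_0/h_0+\sum t^jdh_j$, so the contribution of $p$ is $(\Res_p\omega)\,dh_0/h_0$ plus an exact form.
\end{proof}

\begin{lemma}\label{restrict}
Let $U$ be a smooth variety with function field $K$, and $i:\Gamma\to U$ a morphism from a smooth curve. If an $S$-form $\eta$ is regular on $U$, then $i^*\eta$ is an $S$-form.
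\end{lemma}

\begin{proof}
Using a regular system of parameters at the generic point of $i(\Gamma)$, it suffices to treat restriction to a prime divisor. Let $\kappa$ be its function field, and embed $\ol K$ in the Puiseux series in a local parameter $\pi$ over $\ol\kappa$. A form expands as $\sum_j\eta_j\pi^j+\rho\,d\pi$ with $\eta_j\in\Omega_{\ol\kappa}$. Let $\spe$ be the $C$-linear map which takes it to $\eta_0$. On regular forms $\spe$ is restriction, and it takes exact forms to exact forms.

Let $(X,\omega)\in S$, and let $\xi\in X(\ol K)$ be non-constant with reduction $\bar\xi$. If $\bar\xi$ is not a pole of $\omega$ then $\spe(\xi^*\omega)=\bar\xi^*\omega$. If it is a pole, with local parameter $t$ and residue $\lambda$, then $\omega$ is the sum of $\lambda\,dt/t$, an exact form, and a form regular at $\bar\xi$. So $\spe(\xi^*\omega)$ is an exact form plus $\lambda\,du/u$, where $u$ is the leading coefficient of $t(\xi)$. This is an $S$-form by Lemma \ref{abel}.
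\end{proof}

We need a theorem of Faltings and W\"ustholz (\cite[Satz 5]{FW}; see also \cite[\S4]{ZARHIN}): a closed regular $1$-form on a smooth variety is the pull-back of an invariant form under a morphism to a commutative algebraic group.

\begin{lemma}\label{curve}
Let $V\subset\Omega_K$ be a finite dimensional $C$-space of closed forms, regular on a smooth affine model $U$ of $K$. One can compute a smooth curve $\Gamma$, a morphism $i:\Gamma\to U$ and points $\gamma_1,\ldots,\gamma_N\in\Gamma(\ol K)$ with
$$\eta=\sum_j\gamma_j^*(i^*\eta)\qquad\text{for all }\eta\in V.$$
\end{lemma}

\begin{proof}
It suffices to prove existence. Taking a product over a basis of $V$, we get a morphism $\alpha:U\to G$ to a commutative algebraic group such that $V$ consists of pull-backs of invariant forms. We may assume that $\alpha(U)$ contains $0$ and generates $G$. Then the sum map $U^N\to G$ is dominant for large $N$, so $\alpha^*$ is injective on invariant forms. Choose $\Gamma$ through enough prescribed tangent vectors that $(\alpha i)^*$ is still injective on them. The tangent vectors of $\alpha i(\Gamma)$, translated to $0$, then span the Lie algebra of $G$. So the sum map $\Gamma^N\to G$ is dominant for $N=\dim G$, and surjective for $N=2\dim G$. Write the image under $\alpha$ of the generic point of $U$ as $\sum\alpha i(\gamma_j)$, and pull back invariant forms.
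\end{proof}

\subsection{Recognizing $S$-forms}

\begin{prop}\label{recognize}
Given a finite dimensional $C$-space $V\subset\Omega_K$ of closed forms, one can compute:
\begin{enumerate}
\item the subspace of $S$-forms, if $S$ is finite, or consists of all pairs of genus one, or of all pairs;
\item the finite dimensional $\Q$-space $V\cap\Q\,d\log K^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{curve}. It shows that $i^*$ is injective on $V$, and that if $S$ consists of all pairs then every element of $V$ is an $S$-form. For any $S$, Lemmas \ref{restrict} and \ref{curve} show that $\eta\in V$ is an $S$-form if and only if $i^*\eta$ is. Likewise $\eta$ is a rational multiple of some $du/u$ if and only if $i^*\eta$ is: in one direction $u$ is a unit on $U$, and in the other we use Lemma \ref{curve} and take a norm. So we may assume that $K$ is the function field of a smooth projective curve, with Jacobian $J$. Then (2) follows from (A1).

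For any finite dimensional $V'\subset\Omega_K$ we can compute $V'\cap N_S(K)$. Indeed, write a member as $d\gamma+\sum c_j\,du_j/u_j$ with the $c_j$ linearly independent over $\Q$. Taking residues, the divisors of the $u_j$ are supported on the poles of $V'$, so the $u_j$ lie in a group known by (A1). The poles of $\gamma$ are bounded by those of $V'$.

By averaging over conjugates, the $S$-forms are spanned by $dK$ and the $T^*\omega$ with $(X,\omega)\in S$. By Lemma \ref{abel}, $T^*\omega$ modulo $N_S(K)$ depends only on the homomorphism of Jacobians induced by $T$. If $S$ is finite, (A2) therefore gives a finite dimensional space $V_S$ such that the $S$-forms are $V_S+N_S(K)$. We conclude by taking $V'=V+V_S$.

Finally let $S$ consist of all pairs of genus one. By Lemma \ref{abel}, $\End(J)\otimes\Q$ acts on $\Omega_K/N_S(K)$. Let $\epsilon$ be its central idempotent which projects onto the sum of the elliptic curves in $J$. It fixes every homomorphism from an elliptic curve to $J$, and hence the class of every $S$-form. Conversely $\epsilon$ is a rational combination of endomorphisms factoring through elliptic curves, so its image consists of classes of $S$-forms. Thus $\eta$ is an $S$-form if and only if $(1-\epsilon)\eta\in N_S(K)$. To find $\epsilon$, compute $\End(J)\otimes\Q$ by (A2) and decompose it into simple factors. A factor which cuts out an abelian subvariety of dimension $d$ contributes to $\epsilon$ exactly when it is the algebra of $d\times d$ matrices over its centre. This is decided by its dimension and its local invariants.
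\end{proof}

\section{Towers and first order equations}

For $f\in K$ and a finite dimensional $C$-space $M\subset K$, put
$$\Sol(f,M)=\{y\in K:\ Dy+fy\in M\}.$$
Call $f$ \emph{admissible} if $K$ is a classical tower, or if $K$ is a closed tower and $f=\eta(D)$ for a closed form $\eta\in\Omega_K$.

\begin{thm}\label{rde}
If $K$ is a closed or classical tower and $f$ is admissible, one can compute $\Sol(f,M)$.
\end{thm}

The proof is by induction on the length of the tower and ends in \S7. It is always enough to find a finite dimensional $C$-space containing $\Sol(f,M)$, since linear algebra does the rest. In particular we may pass to finite extensions of $K$.

\subsection{Closed forms in a tower}

\begin{lemma}\label{forms}
Let $K$ be a tower in which $\Sol(0,M)$ can be computed for all $M$. Then the space $V(M)$ of closed forms $\eta$ with $\eta(D)\in M$ is finite dimensional and computable. So is the $\Q$-space $M\cap\Q\,D\log K^*$.
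\end{lemma}

\begin{proof}
The forms $\tau_0=dx$ and $\tau_i=\xi_i^*\omega_i$ are a basis of $\Omega_K$. By \eqref{cartan}, $L_D\tau_0=0$ and $L_D\tau_i=da_i=\sum_{j<i}a_{ij}\tau_j$. If $\eta=\sum b_i\tau_i\in V(M)$ then $L_D\eta\in dM$. So, for each $j$,
$$Db_j+\sum_{i>j}a_{ij}b_i$$
lies in a known finite dimensional $C$-space. This confines $b_n,b_{n-1},\ldots,b_0$ in turn to computable finite dimensional spaces. For the last assertion apply Proposition \ref{recognize}(2) to $V(M)$ and evaluate on $D$.
\end{proof}

In a closed tower the closed forms $\sigma_0=dx$ and $\sigma_i=\xi_i^*\omega_i-\theta_i$ are a basis of $\Omega_K$ killed by $L_D$. Let $H(K)$ be their $C$-span. By \eqref{cartan},
\begin{equation}\label{H}
H(K)=\{\eta\in\Omega_K:\ d\eta=0,\ \eta(D)\in C\}.
\end{equation}
This space does not change under finite extension of $K$.

\subsection{Normalizing a step}

Consider the last step of a closed or classical tower. Write $k=K_{n-1}$, drop the index $n$, and use $\xi$ to regard $C(X)$ as a subfield of $K$. Then $\omega(D)=a\in k$, and $a\neq0$ because there are no new constants.

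Following \cite{NPT}, a pair is \emph{of general type} if it is not the pull-back of an invariant form on $\GG_{\rm a}$, $\GG_{\rm m}$ or an elliptic curve. In that case $\omega$ has a zero. A pair is \emph{new} if it is not a pull-back under a map of degree greater than one. We shall use the following theorem of Noordman, van der Put and Top \cite[Theorem 2.1]{NPT}, which builds on \cite{HI}: if $(X,\omega)$ is new and of general type, then distinct non-constant points $P$ with $P^*\omega(D)=1$, in any differential field over $C$, are algebraically independent over $C$.

\begin{lemma}\label{normalize}
One can compute $\phi:X\to X'$ and $\omega'$ with $\omega=\phi^*\omega'$, such that $\omega'$ is an invariant form on a one dimensional group, or $(X',\omega')$ is new and of general type.
\end{lemma}

\begin{proof}
Whether $\omega$ comes from $\GG_{\rm a}$ is linear algebra. It comes from $\GG_{\rm m}$ if and only if $\omega/\lambda\in\Q\,d\log C(X)^*$ for a non-zero residue $\lambda$, which we can decide. If $\omega$ is holomorphic, view it as a form on the Jacobian. The largest abelian subvariety on which it vanishes is the sum of the images of the endomorphisms $\psi$ with $\psi^*\omega=0$. Its dimension is computable by (A2), and $\omega$ comes from an elliptic curve exactly when its codimension is one.

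Suppose $\omega$ is of general type and $\omega=\phi^*\omega'$. Since $\omega'$ has a zero, $\deg\phi$ is at most the number $z$ of zeros of $\omega$, counted with multiplicity. So $\omega$ fails to be new if and only if $C(t,\omega/dt)\ne C(X)$ for some non-constant $t$ of degree at most $z(g+1)$, where $g$ is the genus of $X$. This is decided by elimination. If there is such a $t$, pass to the subfield and repeat. The bound on $\deg\phi$ ensures termination.
\end{proof}

We replace $\xi$ by $\phi(\xi)$, and speak of the \emph{group case} and the \emph{general case}. The general case occurs only in closed towers. An \emph{algebraic solution} is a non-constant $P\in X(\ol k)$ with $P^*\omega(D)=a$.

\begin{lemma}\label{algebraic}
In the group case there are no algebraic solutions. In the general case there are finitely many, they can be computed, and the forms $P^*\omega$ are distinct.
\end{lemma}

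\begin{proof}
In the group case $\xi-P$ would give a new constant. In the general case apply the theorem just quoted to $D/a$. It shows that the algebraic solutions are algebraically independent. So they are finite in number and the forms $P^*\omega$ are distinct. By \eqref{H}, $P^*\omega\in\theta+H(k)\subset\Omega_k$. Hence $P$ equals all its conjugates, and $P\in X(k)$.

Fix a transcendence basis $u_1,\ldots,u_n$ of $k/C$. For each $j$, consider the curve defined by $k$ over the algebraic closure of $C(u_l:l\ne j)$. If $P$ is non-constant on this curve, its degree is at most the number of zeros of $P^*\omega$ there. This number has a computable bound, because the poles of the forms in $\theta+H(k)$ are bounded. Fix a non-constant $t\in C(X)$. The coordinates of $t(P)$ in a basis of $k/C(u_1,\ldots,u_n)$ are traces of fixed multiples of $t(P)$, so they have bounded degree in each $u_j$. Thus $t(P)$ lies in an explicit algebraic family over $C$. Since $C(X)=C(t,dt/\omega)$, the condition on $P$ says that $\big(t(P),Dt(P)/a\big)$ satisfies the relation between $t$ and $dt/\omega$. We solve this by elimination.
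\end{proof}

\section{Bounding poles}

In this section $k$ is a differential field with constants $C$, $(X,\omega)$ is a pair, and $K$ is a finite extension of $k(X)$ with $\omega(D)=a\in k^*$. We assume:
\begin{itemize}
\item[$(*)$] in each finite extension $k_1$ of $k$, one can compute $M\cap Dk_1$ and $M\cap\Q\,D\log k_1^*$ for every finite dimensional $M$.
\end{itemize}
This holds if $k$ has transcendence degree one, by (A3) and Proposition \ref{recognize}. By Lemma \ref{forms} it also holds if Theorem \ref{rde} is known for the finite extensions of $k$. Unless $K$ is said to be a tower, we assume nothing about its constants.

Enlarging $k$ and $K$ by finite extensions, we may suppose that $k$ is algebraically closed in $K$, that the places of $K/k$ under discussion have residue field $k$, and that the roots extracted below exist. For a place $v$, let $P\in X(k)$ be the point beneath it, $e$ the ramification index and $\pi$ a local parameter. Any derivation of $K$ preserving $k$ extends continuously to $k((\pi))$.

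\subsection{Local bounds}

Write a non-zero $y$ as $y_0\pi^\nu\exp(h)$ with $y_0\in k^*$ and $h=\sum_{j>0}h_j\pi^j$. Then
\begin{equation}\label{logder}
\frac{Dy}{y}=\frac{Dy_0}{y_0}+\sum_{j>0}(Dh_j)\pi^j+\Big(\nu+\sum_{j>0}jh_j\pi^j\Big)\frac{D\pi}{\pi}.
\end{equation}
Call $v$ \emph{invariant} if $v(D\pi/\pi)\ge0$. In that case every $Dy/y$ is regular at $v$. Otherwise $Dy/y$ has a pole whenever $\nu\ne0$.

If $P$ is constant, with local parameter $t\in C(X)$, then $Dt/t=a\,dt/(t\omega)$. So $v$ is invariant exactly when $P$ is a pole of $\omega$. If $P$ is non-constant and $t\in C(X)\setminus C$, then $D(t-t(P))\in k(X)$ takes the value $(dt/\omega)(P)\,\big(a-P^*\omega(D)\big)$ at $P$. So $v$ is invariant exactly when $P$ is an algebraic solution.

\begin{definition*}
The place $v$ is \emph{degenerate} if one of the following holds:
\begin{itemize}
\item[(i)] $P$ is an algebraic solution;
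\item[(ii)] $P$ is a simple pole of $\omega$, with residue $\lambda$, and $a/\lambda\in\Q\,D\log k^*$;
\item[(iii)] $P$ is a multiple pole of $\omega$ and $a\in Dk$.
\end{itemize}
\end{definition*}

Taking norms and traces shows that these conditions are unaffected by finite extensions of $k$. In the group case of a tower none of them occurs, as each would give a new constant. The computations in the next lemma are of the kind used by Risch \cite{RISCH} and Singer \cite{SINGER}.

\begin{lemma}\label{local}
Let $f\in K$. Suppose that $v$ is not degenerate, or that $v(f)<0$. Then one can compute a lower bound for $v$ on $\Sol(f,M)$. If $v$ is not invariant, and $f$ and $M$ are regular at $v$, the bound is $0$.
\end{lemma}

\begin{proof}
Let $m$ be a lower bound for $v$ on $M$. If $y\in\Sol(f,M)$ has order $\nu$, then
$$v(f+Dy/y)\ge m-\nu.$$

Suppose $v$ is not invariant and $\nu\le m$. By \eqref{logder}, $f+\nu D\pi/\pi$ has greater order than $D\pi/\pi$. At most one $\nu$ satisfies this, and it is $0$ if $f$ is regular.

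Suppose $v$ is invariant. If $v(f)<0$ then $\nu>m$. Otherwise $P$ is a pole of $\omega$. Take $\pi^e=t$, for a local parameter $t\in C(X)$, and write $f=\sum_{j\ge0}f_j\pi^j$. If the pole is simple and $\nu<m$, the constant term gives
$$f_0+\frac{\nu a}{e\lambda}=-\frac{Dy_0}{y_0}.$$
If the pole is multiple, then $D\pi/\pi=ca\pi^r+\cdots$ with $c\in C^*$ and $r\ge1$. For $\nu<m-r$ the coefficient of $\pi^r$ gives
$$f_r+\nu ca=-Dh_r.$$
As $v$ is not degenerate, each of these conditions leaves at most one value of $\nu$, and $(*)$ finds it.
\end{proof}

\subsection{Solutions with bounded poles}

\begin{lemma}\label{finite}
Let $W\subset K$ be a finite dimensional $k$-space. One can compute the finite dimensional space $W\cap\Sol(f,M)$ in each of the following cases:
\begin{enumerate}
\item $k$ has transcendence degree one over $C$;
\item $K/k$ is the normalized last step of a closed or classical tower, $f$ is admissible, and Theorem \ref{rde} holds for the finite extensions of $k$.
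\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nabla=D+f$. The map $W\to K/W$ induced by $\nabla$ is $k$-linear; let $W'$ be its kernel. The solutions in $W$ lie in $W'+M'$ for a computable finite dimensional $C$-space $M'$. So it suffices to find $W'\cap\Sol(f,M+\nabla M')$. Repeating this, we may assume $\nabla W\subset W$. The problem is now a first order linear system over $k$, and (A3) settles case (1).

In case (2), let $w=(w_1,\ldots,w_r)$ be a basis of $W$, with $r\ge1$, and write $\nabla w=w\Lambda$ with $\Lambda$ a matrix over $k$. Let $\partial$ be the $k$-derivation of $K$ with $\omega(\partial)=1$. It commutes with $D$, since $[D,\partial]$ kills $k$ and $\omega([D,\partial])=-\partial a=0$. Therefore $D(\partial^jw)$ is $(\partial^jw)(\Lambda-f)$ plus a $K$-linear combination of the rows $\partial^iw$ with $i<j$. The Wronskian $\Delta=\det(\partial^jw)_{0\le j<r}$ is non-zero, and we get
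\begin{equation}\label{wronskian}
D\Delta/\Delta=\tr\Lambda-rf.
\end{equation}

We claim that $W$ has a computable full flag stable under $\nabla$. The invariant places are known by Lemma \ref{algebraic}. Suppose there is one, say $v$. An element of $W$ of least order shows that $v(f)\ge0$. So $\nabla$ does not lower orders, and the filtration by order at $v$ is such a flag. Suppose there is none. By \eqref{wronskian}, the $k$-span of the elements $w_{i_1}\cdots w_{i_r}/\Delta$ is stable under $D$. It is finite dimensional, while $D$ increases the order of every pole. So these elements have no poles and lie in $k$. Then each $w_i/w_1$ lies in $k$, and $r=1$.

In a basis adapted to the flag the system is triangular. We can solve it one coordinate at a time, provided the diagonal entries of $\Lambda$ are admissible in $k$. This needs proof only for closed towers. Apply \eqref{wronskian} to two consecutive members of the flag. It shows that a diagonal entry $g\in k$ lies in $f+D\log K^*$. So $g=\eta(D)$ with $\eta\in\Omega_K$ closed. Let $b$ be the coefficient of $\sigma_n$ in $\eta$. As $L_D\eta=dg\in\Omega_k$, we have $Db=0$. Then $\eta-b\sigma_n$ is closed, lies in $\Omega_k$ by Lemma \ref{descent}, and takes the value $g$ on $D$.
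\end{proof}

\section{Degenerate places}

Now let $K/k$ be the last step of a closed tower, in the general case. Assume Theorem \ref{rde} for the finite extensions of $k$, and let $f=\eta(D)$ with $\eta$ closed. We say that a subset of $K$ is \emph{bounded} at a set of places if we can compute a divisor which bounds its poles at these places.

Let $\mathfrak a$ be the $C$-span of the derivations of $K$ dual to $\sigma_0,\ldots,\sigma_n$. It is the dual space of $H=H(K)$. Its members preserve $k$, they commute because the $\sigma_i$ are closed, and $D$ is one of them. An affine function on $H$ has the form $A=E+c$ with $E\in\mathfrak a$ and $c\in C$. Put
$$\nabla_A=E+\eta(E)+c.$$
These operators commute, since $\eta$ is closed, and $\nabla_D=D+f$. Hence
\begin{equation}\label{commute}
\nabla_A\Sol(f,M)\subset\Sol(f,\nabla_AM).
\end{equation}
Each $\nabla_A$ preserves boundedness.

\subsection{Polar parts}

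We attach to each troublesome place a line in $H$, whose equations kill the polar parts of solutions there.

\begin{lemma}\label{line}
Let $v$ be degenerate. One can either establish that every $\Sol(f,M)$ is bounded at $v$, or compute a closed form $\theta_v\in\Omega_k$ with $\theta_v(D)=a$ and an affine line $\ell_v\subset H$ with direction $\omega-\theta_v$, such that for every $M$:
\begin{enumerate}
\item If $A$ vanishes on $\ell_v$, then $\nabla_A\Sol(f,M)$ is bounded at $v$.
\item If $A$ does not vanish identically on $\ell_v$, then a subset of $\Sol(f,M)$ is bounded at $v$ whenever its image under $\nabla_A$ is.
\item If $v$ lies over an algebraic solution $P$, then $\theta_v=P^*\omega$. There are a computable $u\in k^*$ and a local parameter $s$, with
$$s^e=(\omega/dt)(P)\,(t-t(P))+\cdots\in k[[t-t(P)]]$$
for any $t\in C(X)\setminus C$, such that every $y\in\Sol(f,M)$ whose order is less than all orders on $M$ has leading term in $C^*us^{v(y)}$.
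\end{enumerate}
\end{lemma}

\begin{proof}
We first find $\theta_v$ and a local parameter $s$ of the completion with
\begin{equation}\label{s}
\omega-\theta_v=\psi(s)\,ds,\qquad 0\ne\psi\in C((s)).
\end{equation}
In case (i), put $\theta_v=P^*\omega$, write $\omega=\alpha\,dt$, and let
$$s^e=\sum_{j\ge0}\frac{d^j\alpha}{dt^j}(P)\,\frac{(t-t(P))^{j+1}}{(j+1)!}.$$
Then $d(s^e)=\omega-\theta_v$. In case (ii), enlarge $k$ so that $a=\lambda Db/b$, and put $\theta_v=\lambda\,db/b$. Choose a formal parameter $t$ at $P$, over $C$, with $\omega=\lambda\,dt/t$, and take $s^e=t/b$. In case (iii), write $a=Dz$ and put $\theta_v=dz$. With $\pi^e$ a parameter in $C(X)$, we have $\omega=d\phi+\lambda\,d\pi/\pi$, where $\lambda\in C$ and $\phi\in C((\pi))$ has order $-r<0$. The equation
$$s^{-r}+\lambda\log\big(s/(c\pi)\big)=\phi-z$$
has a solution $s=c\pi+\cdots\in k[[\pi]]$ with $c\in C^*$, found term by term. It satisfies \eqref{s}.

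By \eqref{H}, $\omega-\theta_v\in H$. For $E\in\mathfrak a$ we get $Es=\varepsilon/\psi(s)$, where $\varepsilon=(\omega-\theta_v)(E)\in C$. In particular $Ds=0$.

By Lemma \ref{local} we may assume that $f$ is regular at $v$. Expand
$$\eta=\sum_j\eta_js^j+\sum_j\rho_js^{j-1}ds,\qquad\eta_j\in\Omega_k,\ \rho_j\in k.$$
Closedness says that $d\eta_j=0$ and $j\eta_j=d\rho_j$. So $\rho_0\in C$. Since $f=\sum\eta_j(D)s^j$ is regular, also $\rho_j\in C$ for $j<0$. Therefore
$$\eta=\eta_0+\rho(s)\,ds+dh,\qquad\rho\in C((s)),\quad h\in s\,k[[s]].$$
Let $m$ be a lower bound for $v$ on $M$, and $y\in\Sol(f,M)$. The operator $D+\eta_0(D)$ acts coefficientwise on $k((s))$, and takes $y\exp(h)$ to a series of order at least $m$. So it kills the coefficients of $s^j$ in $y\exp(h)$ for $j<m$. By induction we can compute its kernel in $k$. If the kernel is zero, then $v(y)\ge m$ and the first alternative holds. Otherwise the kernel is $Cu$ for some $u\in k^*$, and
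$$y=Up+O(s^m),\qquad U=u\exp(-h),\quad p\in C[s,s^{-1}].$$
This proves (3).

The form $\mu=\eta_0+du/u$ is closed and vanishes on $D$, so $\mu\in H$. Put $\ell_v=\mu+C(\omega-\theta_v)$. For $A=E+c$ we calculate
$$\nabla_A(Up)=U\Big(A(\mu)\,p+\frac{\varepsilon}{\psi}\Big(\frac{dp}{ds}+\rho p\Big)\Big).$$
Now $A$ vanishes on $\ell_v$ exactly when $A(\mu)=\varepsilon=0$, which gives (1). Otherwise the operator applied to $p$ is non-zero and of order at most one. It shifts the order of $p$ by a computable constant, except for at most one computable value of that order. This gives (2). Only finitely many terms of each series are needed.
\end{proof}

\subsection{Reduction to a surface}

\begin{prop}\label{degenerate}
The space $\Sol(f,M)$ is bounded at all places of $K/k$.
\end{prop}

\begin{proof}
By Lemmas \ref{algebraic}, \ref{local} and \ref{line}, it is bounded outside a known finite set of places $v$, each carrying a line $\ell_v$. Fix one of these lines $\ell$, and let $\Sigma$ be the set of $v$ with $\ell_v=\ell$. It suffices to obtain a bound at $\Sigma$. The direction of $\ell$ determines $\theta_v$, so for $v\in\Sigma$ we write $\theta_v=\vartheta$. By Lemma \ref{algebraic}, the places in $\Sigma$ lie over poles of $\omega$ and over at most one algebraic solution $P$, which has $P^*\omega=\vartheta$.

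\medskip\noindent
{\bf Step 1: Separating the lines.}
For each of the other lines choose an affine function $A$ which vanishes on it but not on all of $\ell$. Let $\Pi$ be the product of the operators $\nabla_A$, and put $\mathcal Y=\Pi\Sol(f,M)$. By \eqref{commute} and Lemma \ref{line}(1), $\mathcal Y$ is contained in $\Sol(f,\Pi M)$ and is bounded outside $\Sigma$. By Lemma \ref{line}(2), applied to one factor at a time, it suffices to bound $\mathcal Y$ at $\Sigma$.

\medskip\noindent
{\bf Step 2: Changing the derivation.}
We have $H=H(k)\oplus C(\omega-\vartheta)$. So $\ell$ is cut out by affine functions $A_j=E_j+c_j$, $j=1,\ldots,n$, where the $E_j$ kill $\omega-\vartheta$ and restrict to a $k$-basis of the derivations of $k/C$. By Lemma \ref{line}(1), $\nabla_{A_j}\mathcal Y$ is bounded at every place, and so lies in a Riemann--Roch space. By \eqref{commute} and Lemma \ref{finite}(2), it lies in a computable finite dimensional $C$-space.

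Since $\vartheta(D)=a\ne0$, there is a transcendence basis $u_1,\ldots,u_n$ of $k/C$ with $\vartheta(\partial/\partial u_1)\ne0$. Choose $d_j\in k$ such that $D'=\sum d_jE_j$ restricts on $k$ to the multiple of $\partial/\partial u_1$ with $\vartheta(D')=1$. Then $\omega(D')=1$ as well. Forming $\sum d_j\nabla_{A_j}$, we obtain $f'\in K$ and a finite dimensional $C$-space $M'$ with
\begin{equation}\label{new}
D'y+f'y\in M'\qquad\text{for all }y\in\mathcal Y.
\end{equation}

Let $C'$ be the algebraic closure of $C(u_2,\ldots,u_n)$, which is killed by $D'$. Then $kC'$ is the function field of a smooth projective curve $Y$ over $C'$, and $K'=KC'$ is finite over $C'(Y\times X)$. Let $Z$ be the normalization of the surface $Y\times X$ in $K'$.

\medskip\noindent
{\bf Step 3: Exchanging the two curves.}
The field $F=C'(X)$ is stable under $D'$, with constants $C'$. The extension $K'/F$ is of the kind considered in \S5, for the pair $(Y,\vartheta)$ and the element $\vartheta(D')=1$. Its places are the curves on $Z$ which dominate $X$.

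None of them is degenerate of type (ii) or (iii). For otherwise $1$ would be a constant multiple of $D'b/b$, or would equal $D'z$, with $b$ or $z$ in $F$. Then $\omega$ would be a constant multiple of $db/b$, or would equal $dz$. But $\omega$ remains of general type over $C'$ (see \cite[\S4.2]{NPT}). So Lemma \ref{local}, applied to \eqref{new}, bounds $\mathcal Y$ along all curves lying over fibres $\{b\}\times X$.

Every other curve on $Z$ which dominates $X$ also dominates $Y$. It induces a place of $K/k$ over a non-constant point of $X$. By Step 1, $\mathcal Y$ is bounded along these curves too, except for those over the graph $\Delta$ of $P:Y\to X$, if $P$ exists.

\medskip\noindent
{\bf Step 4: The algebraic solution.}
Suppose that $P$ exists. It is non-constant on $Y$, because $P^*\omega(D')=1$. Choose a zero $q$ of $\omega$, a local parameter $t\in C(X)$ at $q$, and $b\in Y(C')$ with $P(b)=q$.

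Let $v_i$ be the places of $K/k$ over $P$, with ramification indices $e_i$. For each $v_i\in\Sigma$ and $0\le j<e_i$, fix $w_{ij}\in K$ with leading term $s^j$ at $v_i$, where $s$ is the parameter of Lemma \ref{line}(3), and with $v_l(w_{ij})\ge e_l$ for $l\ne i$.

Let $y\in\mathcal Y$, and let $N=\max_l\big(-v_l(y)/e_l\big)$ be attained at $v_i$. If $N$ exceeds a computable bound, then $v_i\in\Sigma$ and Lemma \ref{line}(3) applies to $y$ at $v_i$. Choose $j$ so that $N'=N-j/e_i$ is an integer, and put
$$T=\Tr_{K/k(X)}(w_{ij}y).$$
The places $v_l\ne v_i$ contribute terms of order at least $1-N>-N'$ at $P$. So the leading term of $T$ at $P$ is
$$c\,u\,(\omega/dt)(P)^{-N'}\,(t-t(P))^{-N'},\qquad c\in C^*,$$
where $u$ depends only on $v_i$.

View $T$ as a function on $Y\times X$. The curve $Y\times\{q\}$ does not lie over a pole of $\omega$. So by Steps 1 and 3, the poles of $T$ through $(b,q)$, other than $\Delta$, are bounded by a known divisor not containing $\Delta$. Let $h$ be a local equation of this divisor. As $t-t(P)$ is a local equation of $\Delta$, the function $h\,(t-t(P))^{N'}T$ is regular at $(b,q)$. Its restriction to $\Delta\cong Y$ is
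$$c\,u\,h|_\Delta\,(\omega/dt)(P)^{-N'}.$$
Since $(\omega/dt)(P)$ vanishes at $b$, we conclude that $N'\le\ord_b(u\,h|_\Delta)$. This bounds $N$.

\medskip\noindent
{\bf Step 5: Conclusion.}
Now $\mathcal Y$ is bounded at every place of $K'/F$, so it lies in a computable finite dimensional $F$-space. As $F$ has transcendence degree one over $C'$, Lemma \ref{finite}(1) applies to \eqref{new}. It gives a finite dimensional $C'$-subspace of $K'$ containing $\mathcal Y$. The places in $\Sigma$ extend to places of $K'$ which are trivial on $C'$. The orders of a basis of this subspace therefore bound $\mathcal Y$ at $\Sigma$.
\end{proof}

\section{Decision procedures}

\begin{proof}[Proof of Theorem \ref{rde}]
For a tower of length zero, use (A3). Otherwise normalize the last step $K/k$ by Lemma \ref{normalize}. The finite extensions of $k$ are shorter towers of the same kind, so the theorem holds for them by induction, and $(*)$ follows. We compute a divisor bounding the poles of $\Sol(f,M)$, by Lemma \ref{local} in the group case and by Proposition \ref{degenerate} in the general case. Then we apply Lemma \ref{finite}(2) to its Riemann--Roch space.
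\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{elliptic}]
Let $M$ be the span of $f_1,\ldots,f_m$. By Theorem \ref{rde} and Lemma \ref{forms}, we compute the space $V(M)$ of closed forms with $\eta(D)\in M$. By Proposition \ref{recognize}, we compute its subspace of $S$-forms. By Corollary \ref{sforms}, the values of these forms on $D$ are exactly the $S$-integrable elements of $M$. Expressions \eqref{shape} for a basis exist, and are found by enumeration.
\end{proof}

The same proof gives the first assertion of Theorem \ref{classical}.

\section{Linear differential equations and abelian functions}\label{further}

By an \emph{adjunction of abelian functions} to $k$ we mean an extension $k(\xi)$, where $\xi$ is a generic point over $k$ of an abelian variety $\mathcal A$ defined over $C$, and $\xi^*\tau(D)\in k$ for every invariant form $\tau$. A Picard--Vessiot extension is given by a fundamental matrix and the ideal of relations among its entries. Both are handled by the following lemma.

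\begin{lemma}\label{projective}
Let $Z$ be a smooth projective geometrically irreducible variety over a differential field $k$. Suppose that $D$ extends to $k(Z)$, preserving $\Oo_Z$ but not the ideal of any prime divisor. Let $K$ be finite over $k(Z)$. Then each $\Sol(f,M)$ lies in a computable finite dimensional $k$-space. Moreover, a finite dimensional $D$-stable $k$-subspace of $K$ consists of elements algebraic over $k$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of a prime divisor on the normalization of $Z$ in $K$. Let $t$ be a local equation of its image in $Z$, and $e=v(t)$. By hypothesis $Dt$ is a unit. The valuation ring embeds in $R[t^{1/e}]$, where $R$ is finite and unramified over the completed local ring of $Z$, and $D$ preserves $R$. Hence
$$\frac{Dy}{y}=\frac{v(y)}{e}\cdot\frac{Dt}{t}+(\text{terms of order}>-e).$$
So the solutions are bounded at $v$ exactly as at a non-invariant place in Lemma \ref{local}, and they lie in the Riemann--Roch space of a known divisor. Also $D$ increases the order of every pole, which gives the last assertion.
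\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
We show, by the same induction as before, that $\Sol(f,M)$ is computable for all $f$. We also show that $\Omega_K$ has a basis in which $L_D$ is triangular. The proof of Lemma \ref{forms} then applies, using $\Sol(f,\cdot)$ for the diagonal entries $f$. So classical steps are treated as in \S5, and the theorem follows as in \S7.

Let $F$ be the Picard--Vessiot extension, $k$ the algebraic closure of $C(x)$ in $F$, and $R$ the Picard--Vessiot ring over $k$. Then $R$ is a simple differential ring, and its spectrum is a torsor under the connected Galois group $G$ (see \cite[Chapter 1]{PS}). Let $Z$ be the quotient of this torsor by a Borel subgroup $G_1$. These objects can be computed from the presentation of $F$. The variety $Z$ is smooth and projective, and $D$ preserves $\Oo_Z$ because it commutes with $G_1$. A stable prime divisor would give a proper non-zero differential ideal of $R$. So Lemmas \ref{projective} and \ref{finite}(1) compute $\Sol(f,M)$ in every finite extension of $k(Z)$; the proof of Lemma \ref{finite}(1) does not use that $K/k$ has transcendence degree one.

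The extension $F/k(Z)$ has the connected solvable group $G_1$, so it is built from classical steps. The Lie algebra of $G$ acts on $F$ by derivations commuting with $D$, and the dual basis of $\Omega_{F/k}$ is killed by $L_D$. So the differential module $\Omega_{k(Z)/k}$ becomes trivial over $F$, and by the Lie--Kolchin theorem it has a stable full flag. Thus we may start the induction at $k(Z)$.

It remains to treat a finite extension $K$ of $k(\xi)=k(\mathcal A)$, where now $k$ is a field already treated. We may take $k$ algebraically closed in $K$. By \eqref{cartan}, the invariant forms give a basis of $\Omega_{K/k}$ killed by $L_D$, so triangularity persists. The derivation $D$ preserves the structure sheaf of $\mathcal A_k$ and commutes with translation by $\mathcal A(C)$. Suppose that a prime divisor $\Theta$ is stable, and choose $c\in\mathcal A(C)$ with $\Theta+c\ne\Theta$. By the theorem of the square, $(\Theta+c)+(\Theta-c)-2\Theta$ is the divisor of a function $w$. Then $Dw/w$ has no poles, so it lies in $k$. Hence $L_D$ kills $dw/w$ in $\Omega_{k(\mathcal A)/k}$, and $dw/w$ is an invariant form. This is absurd, since it has poles. So Lemma \ref{projective} applies.

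As in Lemma \ref{finite}, we are reduced to a finite dimensional $k$-space $W$ stable under $D+f$, with basis $w=(w_1,\ldots,w_r)$. The invariant vector fields $\partial_1,\ldots,\partial_g$ of $\mathcal A$ commute with $D$ and have common kernel $k$. List the rows $\partial^\alpha w$ by increasing $|\alpha|$, and select those which are not $K$-linear combinations of earlier ones. There are $r$ of them, and their determinant $\Delta$ satisfies \eqref{wronskian} for the same reason as before. By Lemma \ref{projective}, the elements $w_{i_1}\cdots w_{i_r}/\Delta$ lie in $k$. So $r\le1$, and what remains is at most one first order equation over $k$.
\end{proof}

\begin{remark}
We have not treated towers which are neither closed nor classical: \S6 uses both the commuting derivations and the closed form $\eta$. Nor have we treated the adjunction of solutions of general linear differential equations with transcendental coefficients. Neither is needed for $S$-elementary integrands.
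\end{remark}

\end{document}
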